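\documentclass{amsart}
\usepackage{amsfonts, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\newcommand{\ts}{\stackrel{\infty}{\otimes}_A}
\newcommand{\rend}{\overline{\operatorname{end}}}
\DeclareMathOperator{\lvl}{lvl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

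\title{Generation time from a truncated bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We refine the bar filtration formula for generation time and show that the products $\mu^2,\ldots,\mu^{2d+3}$ of an arbitrary minimal $A_\infty$-algebra decide whether its generation time is at most $d$. The bound $2d+3$ is optimal for every $d$. For a strong generator, finitely many products determine the entire Orlov spectrum. The size of the modules in the formula, by contrast, cannot be bounded: in the derived category of one explicit algebra, it is undecidable whether a given strong generator has generation time one or two.
\end{abstract}

\maketitle

\section{Introduction}

The generation time $t(G)$ of a generator $G$ of a triangulated category counts the cones needed to build every object from $G$. Its minimum over all generators is the dimension of Rouquier \cite{Rouquier}, and the set of its finite values is the spectrum of Orlov \cite{Orlov}. Bounds and gaps for these spectra were studied in \cite{BFK}, where examples show that generation time is sensitive to the higher products on the algebra $A=\Hom^*(G,G)$.

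Katzarkov and Kerr \cite[Theorem 1.1]{KK} expressed this dependence by a formula. When $A$ is compact, meaning finite dimensional, $t(G)$ is the supremum of the lengths of the bar filtrations on $\Hom(M,N)$, taken over all perfect $A_\infty$-modules. Some finiteness is needed here, since there are rings of positive generation time with no non-zero ghost between perfect complexes \cite{HLP}. The corresponding formula for tensor products holds in general, by work of Christensen \cite{Christensen} and Hovey and Lockridge \cite{HL} combined with \cite[Proposition 2.2.4]{BVdB}.

Both formulas are infinite in two ways. They use products of every arity, and they range over modules of every size. We show that the first infinity can be removed, with an optimal bound, and that the second cannot.

Write $\mct_A$ for the perfect derived category of $A$ and $t(A)$ for the generation time of $A$ in $\mct_A$. A twisted complex $X$ has \emph{width} $a$ if it has $a+1$ layers. Let $\rend(X)$ be its endomorphism complex modulo the maps which strictly lower the layers, and let $\mcb_d(X,X)$ be the part of length at most $d$ in the bar complex of $X$ and its dual. Precise definitions are given below. Our main result is the following.

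\begin{thm}\label{thm:A}
Let $A$ be a minimal $A_\infty$-algebra over a field, not necessarily compact, and let $d\ge 0$. The following are equivalent.
\begin{itemize}
\item[i)] $t(A)\le d$.
\item[ii)] The bar filtration on $M\ts N$ has length at most $d$ for all right modules $M$ and left modules $N$.
\item[iii)] For every twisted complex $X$ of width $d+1$, the identity lies in the image of $H^0\mcb_d(X,X)\to H^0\rend(X)$.
\end{itemize}
Condition \textup{iii)} involves only $\mu^2,\ldots,\mu^{2d+3}$, so these products determine whether $t(A)\le d$. For every $d$, this conclusion fails with $2d+2$ in place of $2d+3$, even for compact $\Z$-graded algebras.
\end{thm}

The equivalence of i) and ii) is the known formula just recalled. Condition iii) and the optimal truncation are the new content. Rizzardo and Van den Bergh \cite{RVdB} used the fact that twisted complexes of bounded width involve only finitely many products, and the case $d=0$ is close to the obstruction theory for $\mu^3$ in \cite{BKS}. A direct count of arities would give $3d+4$. It is the passage to $\rend(X)$ which gives the optimal value. One consequence is a sharp lower bound for generation time in terms of the first non-zero higher product, Corollary \ref{cor:bounds}.

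A somewhat longer truncation at one generator determines the generation times of all the others. We say that two minimal $A_\infty$-algebras \emph{agree through arity $n$} if they have the same underlying graded space, the same unit, and the same products $\mu^j$ for $j\le n$.

\begin{thm}\label{thm:B}
Suppose that $t(A)\le d$ and that $A'$ agrees with $A$ through arity $\max(2d+3,3d+2)$. Then there is an equivalence of graded linear categories $\mct_A\simeq\mct_{A'}$ which preserves all levels and generation times. In particular, the two categories have the same Orlov spectrum.
\end{thm}

Example \ref{eg:char2} shows that $3d+2$ cannot in general be lowered in the first assertion. We do not know whether it can be lowered for the spectrum alone, and we do not assert that the equivalence is exact.

For compact $A$, Theorem \ref{thm:A} makes $t(A)\le d$ a condition on finitely many structure constants. One would like to go further and test it on finitely many modules, as one tests global dimension on the simple modules. Our last result shows that there is no effective test of this kind, already for $d=1$ and within a single category.

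\begin{thm}\label{thm:C}
Over any field $\K$ there is a finite dimensional algebra $C$ of global dimension two, given by an acyclic quiver with five vertices and one relation, with the following property. Every finite presentation $R=\K\cl{z_1,z_2,z_3}/(\rho_1,\ldots,\rho_n)$ determines an explicit generator $G_R$ of $D^b(C)$ such that $t(G_R)=2$ if some finite dimensional $R$-module has an endomorphism of non-zero trace, and $t(G_R)=1$ otherwise.
\end{thm}

In characteristic zero the condition says simply that $R$ has a non-zero finite dimensional module. Using a theorem of Bridson and Wilton \cite{BW}, we deduce that generation time in $D^b(C)$ is not computable, in any characteristic. We also obtain an algebraic family of generators whose generation time jumps exactly at the roots of unity. The behaviour of Rouquier dimension in families, raised in \cite{EL}, is a different question which this example does not settle.

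\section{$A_\infty$ Constructions}

This section fixes notation and recalls the link between the bar construction and levels. The material is standard. See \cite{Lefevre, Seidel} for the $A_\infty$ background and the signs, none of which will affect our arguments.

\subsection{Fundamental Notions}

We work over a field $\K$, with gradings by $\Z$ or by $\Z/2\Z$. All $A_\infty$-algebras and modules are strictly unital, and the algebras are minimal, that is, $\mu^1=0$. Every $A_\infty$-algebra is quasi-isomorphic to a minimal one.

For an object $G$ of a triangulated category, let $\cl{G}_0$ consist of the summands of finite sums of shifts of $G$. Let $\cl{G}_n$ consist of the summands of objects $W$ which fit into a triangle $P\to W\to W'\to P[1]$ with $P\in\cl{G}_0$ and $W'\in\cl{G}_{n-1}$. We put
\[
\lvl_G(X)=\inf\{n: X\in\cl{G}_n\},\qquad t(G)=\sup_X\lvl_G(X).
\]
A morphism $f$ is a \emph{$G$-ghost} if $\Hom^*(G,f)=0$. We use the following from \cite[Section 2]{BFK}.

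\begin{lem}[The Ghost Lemma]\label{lem:ghost}
If $X\in\cl{G}_n$, then every composite of $n+1$ $G$-ghosts with source $X$ vanishes. The converse holds if $\Hom^*(G,Y)$ is finite dimensional for every $Y$.
\end{lem}

\subsection{Twisted complexes}

\begin{defn}
A \emph{twisted complex of width $a$} over $A$ is a pair $X=(V,\delta)$. Here $V=V_0\oplus\cdots\oplus V_a$ is a sum of finite dimensional graded spaces, possibly zero, called the layers. The element
\[
\delta\in\mathfrak n(X):=\bigoplus_{q<p}\Hom(V_p,V_q)\otimes A
\]
has degree one and satisfies $\sum_n\mu^n(\delta,\ldots,\delta)=0$.
\end{defn}

Only $\mu^n$ with $n\le a$ occurs in this equation. Twisted complexes form an $A_\infty$-category $\Tw A$ with $\hom((V,\delta),(V',\delta'))=\Hom(V,V')\otimes A$. Its products $\mu^n_{\Tw}$ are obtained from those of $A$ by inserting copies of the $\delta$'s before, between and after the arguments in all possible ways. We write $A$ also for the object $(\K,0)$.

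The category $\mct_A$ is the idempotent completion of $H^0\Tw A$, and $\cl{A}_a$ consists of the summands of twisted complexes of width $a$. If $\cl{A}_{d+1}=\cl{A}_d$, then $\cl{A}_n=\cl{A}_d$ for all $n\ge d$ by induction. Hence
\begin{equation}\label{eq:width}
t(A)\le d\iff \lvl_A(X)\le d\ \text{ for all $X$ of width $d+1$.}
\end{equation}

\subsection{The length filtration}

The tensor product of a right module $M$ and a left module $N$ is the bar complex
\[
M\ts N=\bigoplus_{n\ge0}M\otimes A[1]^{\otimes n}\otimes N .
\]
The terms with $n\le j$ form a subcomplex. The \emph{length} of this filtration is the least $j\ge0$ for which that subcomplex surjects onto the cohomology of $M\ts N$. For twisted complexes $X$ and $Y$ we put
\[
\mcb(X,Y)=\hom(A,Y)\ts\hom(X,A)
\]
and denote the subcomplexes by $\mcb_j(X,Y)$. There is a chain map
\[
\ev:\mcb(X,Y)\to\hom(X,Y),\qquad [y|a_1|\cdots|a_n|x]\mapsto\pm\mu^{n+2}_{\Tw}(y,a_1,\ldots,a_n,x).
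\]
The next lemma is a tensor product form of the comparison between ghosts and length in \cite{KK}; compare \cite[Section 2]{HL}.

\begin{lem}\label{lem:bar}
The map $\ev$ is a quasi-isomorphism. A morphism $X\to Y$ in $\mct_A$ comes from $H^0\mcb_j(X,Y)$ if and only if it factors through an object of $\cl{A}_j$.
\end{lem}

\begin{proof}
Regard $\mcb=\mcb(-,Y)$ and $\mcb_j=\mcb_j(-,Y)$ as modules over $\Tw A$, and so as objects of the derived category $D(A)$. By the Yoneda lemma, $H^0\mcb_j(X,Y)=\Hom_{D(A)}(X,\mcb_j)$.

Evaluated at the object $A$, the cone of $\ev$ is contracted by the homotopy which appends the unit to a tensor. Thus $\ev:\mcb\to Y$ is an isomorphism in $D(A)$. This homotopy raises the filtration by one. It therefore also shows that each projection $\mcb/\mcb_{i-1}\to\mcb/\mcb_i$ is an $A$-ghost, where $\mcb_{-1}=0$. By Lemma \ref{lem:ghost}, a map from an object of $\cl{A}_j$ to $\mcb$ vanishes in $\mcb/\mcb_j$, and so lifts to $\mcb_j$.

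In the other direction, $\mcb_j$ has a filtration with $j+1$ quotients, each isomorphic in $D(A)$ to a direct sum of shifts of $A$. Every map from a compact object to such a module factors through an object of $\cl{A}_j$; see \cite[Section 3.3]{Rouquier} or the proof of \cite[Proposition 2.2.4]{BVdB}.
\end{proof}

\section{Dimensions of truncated algebras}

We now prove Theorems \ref{thm:A} and \ref{thm:B}, following each with an example on the optimality of its bound.

\subsection{Reduced endomorphisms and Length}

The differential on $\hom(X,X)$ only inserts copies of $\delta$, so $\mathfrak n(X)$ is a subcomplex.

\begin{defn}
The \emph{reduced endomorphism complex} of a twisted complex $X$ is $\rend(X)=\hom(X,X)/\mathfrak n(X)$. We write $\overline{\ev}_j:\mcb_j(X,X)\to\rend(X)$ for the chain map induced by $\ev$.
\end{defn}

This quotient discards the long products and still detects the level.

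\begin{prop}\label{prop:level}
Let $X$ be a twisted complex of width $a$. Then $\lvl_A(X)\le j$ if and only if the identity lies in the image of $H^0(\overline{\ev}_j)$. The complexes $\mcb_j(X,X)$ and $\rend(X)$, and the map $\overline{\ev}_j$, involve only the products $\mu^n$ with $n\le a+j+2$.
\end{prop}

\begin{proof}
If $\lvl_A(X)\le j$, then the identity lies in the image by Lemma \ref{lem:bar}. Conversely, suppose that a cocycle $c\in\mcb_j(X,X)$ maps to the class of the identity. Then
\[
\ev(c)=1+\nu+\mu^1_{\Tw}(h)
\]
for some $\nu\in\mathfrak n(X)$ and $h\in\hom(X,X)$. The endomorphism $1+\nu$ is closed, and by Lemma \ref{lem:bar} its class factors through $\cl{A}_j$. Composition with $1+\nu$ preserves the finite filtration of $\hom(A,X)=V\otimes A$ by layers, and is the identity, up to sign, on the quotients. It is therefore an isomorphism of complexes. As $A$ generates, $1+\nu$ is invertible in $\mct_A$. Hence $X$ is a summand of an object of $\cl{A}_j$.

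We turn to the arities. A term of the differential of $\mcb_j(X,X)$ multiplies at most $j$ bar entries, at most one of the two outer factors, and at most $a$ copies of $\delta$. It has arity at most $a+j+1$.

Next consider any term
\[
\mu^{n}(\underbrace{\delta,\ldots,\delta}_{i'},\ b_1,\ldots,b_m,\ \underbrace{\delta,\ldots,\delta}_{i})\in\hom(X,X).
\]
Each copy of $\delta$ lowers the layer. So the component of this term from $V_p$ to $V_q$ vanishes unless $p\ge i$ and $q\le a-i'$. If $i+i'>a$, these inequalities force $q<p$, and the term lies in $\mathfrak n(X)$. Only terms with $n\le a+m$ survive in $\rend(X)$. The differential of $\rend(X)$ consists of such terms with $m=1$. The map $\overline{\ev}_j$ consists of such terms with $m\le j+2$, since the intermediate object $A$ has $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, except for optimality]
Assume i). By Lemma \ref{lem:bar}, each $\mcb(X,Y)$ has length at most $d$. Every right or left module is quasi-isomorphic to a directed union of finite twisted complexes. Hence every class in $H^*(M\ts N)$ comes from some $H^*\mcb(X,Y)$, along module morphisms $\hom(A,Y)\to M$ and $\hom(X,A)\to N$. Module morphisms preserve the bar filtration, and ii) follows.

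Condition ii) implies iii) because $\ev$ is a quasi-isomorphism. Condition iii) implies i) by Proposition \ref{prop:level} and \eqref{eq:width}. Finally, the twisted complexes of width $d+1$ are defined by the products of arity at most $d+1$, and Proposition \ref{prop:level} with $a=d+1$ and $j=d$ gives the bound $2d+3$.
\end{proof}

The upper bound in the next corollary is known \cite{HL}. The lower bound says that generation time can fall below it only if a higher product of small arity is present.

\begin{cor}\label{cor:bounds}
Let $w$ be the graded weak global dimension of $H=(A,\mu^2)$, and suppose that $\mu^j=0$ for $2<j<n$. Then $t(H)=w$ and
\[
\min\bigl(w,\lfloor n/2\rfloor-1\bigr)\le t(A)\le w .
\]
\end{cor}

\begin{proof}
The spectral sequence of the bar filtration on $M\ts N$ has second page $\Tor^H(H^*M,H^*N)$. So condition ii) gives $t(A)\le w$, and likewise $t(H)\le w$. For graded $H$-modules $M$ and $N$, the cohomology of the bar complex is $\bigoplus_j\Tor_j^H(M,N)$, filtered by $j$. Condition ii) then gives $w\le t(H)$.

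If $t(A)=d<\lfloor n/2\rfloor-1$, then $2d+3<n$, so $A$ and $H$ agree through arity $2d+3$. It follows that $w=t(H)\le d$.
\end{proof}

The following example completes the proof of Theorem \ref{thm:A}. It is a graded version of the $A_{n-1}$ singularity treated in \cite{BFK, KK}.

\begin{eg}\label{eg:polygon}
Let $n\ge3$ and consider the linearly oriented quiver with $n-1$ vertices. Let $P$ be its indecomposable representation of length $n-1$, and let $G$ be the sum of $P$ and the simple representations. An indecomposable representation of length $l$ is built from simples with $l-1$ cones. It is also obtained from $P$ by removing $n-1-l$ simples from the top and the socle, one cone at a time. Every object of the derived category is a sum of shifts of such representations, so
\[
t(G)\le\max_l\min(l-1,n-1-l)=\lfloor n/2\rfloor-1 .
\]

Apart from the identities, a basis of $H=\Hom^*(G,G)$ consists of the extensions between adjacent simples, the inclusion of the socle of $P$, and the projection of $P$ to its top. So $H$ is the path algebra of an oriented $n$-cycle modulo the paths of length two. Its weak dimension is infinite, since the syzygy of each simple module is a shift of a simple module.

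Choose a strictly unital minimal model for the full subcategory on the $n$ summands of $G$, and let $A$ be the resulting $A_\infty$-structure on $H$. For $2<j<n$, a product of $j$ consecutive arrows is a morphism between objects $j$ steps apart on the cycle, and all such morphisms vanish. Thus $A$ and $H$ agree through arity $n-1$. The lower bound of Corollary \ref{cor:bounds} is therefore attained for every $n$. For $n=2d+3$ we have two compact algebras which agree through arity $2d+2$, with $t(A)=d$ and $t(H)=\infty$.
\end{eg}

\subsection{The Orlov spectrum}

To pass from one generator to all of them, we describe levels without reference to triangles. Fix an object $G$ of a triangulated category, and let $\mci_n$ be the class of morphisms which factor through $\cl{G}_n$.

\begin{lem}\label{lem:additive}
Let $n\ge1$. A morphism $f:X\to Y$ lies in $\mci_n$ if and only if there is a map $p:P\to Y$ with $P\in\cl{G}_0$ such that $qf\in\mci_{n-1}$ for every $q$ with $qp=0$. Consequently, levels depend only on the underlying graded linear category.
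\end{lem}

\begin{proof}
Suppose that $f$ factors through $c:W\to Y$, where $P\to W\to W'\to P[1]$ is a triangle with $P\in\cl{G}_0$ and $W'\in\cl{G}_{n-1}$. Let $p$ be the restriction of $c$ to $P$. If $qp=0$, then $qc$ factors through $W'$, and so does $qf$.

Conversely, complete $p$ to a triangle $P\to Y\xrightarrow{q}Z\xrightarrow{v}P[1]$. Write $qf=ba$ with $a:X\to W'$, $b:W'\to Z$ and $W'\in\cl{G}_{n-1}$. Form a triangle $P\to W\xrightarrow{\pi}W'\xrightarrow{vb}P[1]$, and choose $c:W\to Y$ with $qc=b\pi$. Since $vba=vqf=0$, we have $a=\pi a'$ for some $a'$. Then $q(f-ca')=0$, so $f-ca'$ factors through $P$. Thus $f$ factors through $W\oplus P\in\cl{G}_n$.

The graded linear structure determines shifts, sums and summands, hence $\cl{G}_0$ and $\mci_0$. By induction it determines every $\mci_n$. Finally, $X\in\cl{G}_n$ exactly when $1_X\in\mci_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
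By Theorem \ref{thm:A} we have $t(A')\le d$. So each of $\mct_A$ and $\mct_{A'}$, as a graded category, is the idempotent completion of its full subcategory of twisted complexes of width $d$. The objects of this subcategory involve products of arity at most $d$. The differentials on its morphism complexes involve arity at most $2d+1$, and composition involves arity at most $3d+2$. The two subcategories are therefore identical, which gives the equivalence. It preserves levels by Lemma \ref{lem:additive}.
\end{proof}

\begin{eg}\label{eg:char2}
Let $\K$ have characteristic two and use $\Z/2\Z$-gradings. For $w=\sum w_nx^n\in x^3\K[[x]]$, let $A_w=\K[\theta]/(\theta^2)$ with $\theta$ odd and $\mu^n(\theta,\ldots,\theta)=w_n$. As in \cite[Section 3.2]{KK}, a module structure on a finite dimensional space $M$ is an odd series $L=\sum_r\mu_M(\theta^{\otimes r},-)x^r$ with $L^2=w$. This identifies $\mct_{A_w}$ with the category of matrix factorizations of $w$, and the free module with $(x,w/x)$.

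Let $d$ be odd, put $e=d+1$, and take $w=x^{2e}v$ with $v=1$ or $v=1+x^d$. These two algebras agree through arity $3d+1$. In both cases the indecomposable objects are $M_a=(x^a,w/x^a)$ for $0<a<2e$. We have $\lvl(M_a)\le a-1$ and $M_{2e-a}\cong M_a[1]$, so $t(A_w)\le d$. Since $\dim\End^0(M_a)=\min(a,2e-a)$, any linear equivalence must preserve $M_e$. A direct computation gives
\[
\End^*(M_e)=\K[x,\psi]/(x^{e},\ \psi^2-v),\qquad \psi=\begin{pmatrix}0&1\\ v&0\end{pmatrix}.
\]
This algebra contains an odd element of square one exactly when $v$ is a square modulo $x^{d+1}$. That holds for $v=1$ and fails for $v=1+x^d$. The two $\Z/2\Z$-graded categories are therefore inequivalent.
\end{eg}

\section{Dimensions and finitely presented algebras}

This section proves Theorem \ref{thm:C}. We construct a generator for which a non-zero composite of two ghosts is detected by the trace of a linear operator, in the spirit of Auslander--Reiten duality. The ghost conditions then force the subspace on which that operator is invertible to be an $R$-module.

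\subsection{The generators}

From now on the index $j$ runs over $0,1,2,3$ unless stated otherwise. Consider the quiver with vertices $0,1,2,p,q$ and arrows
\[
0\xrightarrow{\ s\ }1\xrightarrow{\ r\ }2,\qquad
0\xrightarrow{\ \alpha_j\ }p\xrightarrow{\ y\ }q\xrightarrow{\ \beta_j\ }2,\qquad
q\xrightarrow{\ \gamma_j\ }1 .
\]
Let $C$ be its path algebra modulo the relation
\[
\omega=rs+\sum_j\beta_jy\alpha_j .
\]
By a $C$-module we mean a finite dimensional representation $M=(M_i)$ of the quiver on which $\omega$ vanishes.

The relation runs from a source to a sink, so the ideal it generates is $\K\omega$, a projective $C$-bimodule. The standard bimodule resolution of $C$ therefore has length two. Thus $C$ has global dimension two, and $\Ext^*_C(L,M)$ is the cohomology of
\begin{equation}\label{eq:ext}
\bigoplus_i\Hom(L_i,M_i)\longrightarrow\bigoplus_{a:i\to i'}\Hom(L_i,M_{i'})\longrightarrow\Hom(L_0,M_2).
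\end{equation}
The first map sends $(h_i)$ to $(ah_i-h_{i'}a)_a$. The second sends $f=(f(a))_a$ to $f(\omega)$, where $f$ is extended to paths by $f(ab)=f(a)b+af(b)$. Let $f$ and $f'$ be cocycles representing classes in $\Ext^1(L,M)$ and $\Ext^1(M,N)$. Up to sign, their Yoneda product is represented by
\begin{equation}\label{eq:cup}
\begin{split}
f'\cup f=f'(r)f(s)+\sum_j\bigl(&f'(\beta_j)f(y)\alpha_j+f'(\beta_j)yf(\alpha_j)\\
&+\beta_jf'(y)f(\alpha_j)\bigr).
\end{split}
\end{equation}

Now fix a presentation of $R$. Put $z_0=1$ and write $\rho_l=\sum_{|v|\le D}c_{lv}v$, where $v$ runs over the words in $z_1,z_2,z_3$ of length at most $D$. We define eight matrices over $C$ by their action on a module $M$. In these formulas $e,e_j,e_v\in M_0$, $b\in M_1$, $x,x_j\in M_p$ and $w,w'\in M_q$.
\begin{align*}
\sigma_1(x)&=yx,\\
\sigma_2(e)&=(y\alpha_je)_j,\\
\sigma_3((x_j)_j)&=\textstyle\sum_j\beta_jyx_j,\\
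\sigma_4((e_j)_j,w)&=\bigl(\textstyle\sum_j\alpha_je_j,\ (se_j+\gamma_jw)_j\bigr),\\
\sigma_5((e_j)_j,w,w')&=\bigl(r(se_j+\gamma_jw)+\beta_jw'\bigr)_j,\\
\sigma_6(b,w)&=rb+\beta_0w,\\
\sigma_7(e_1,e_2,e_3)&=\bigl(\textstyle\sum_{j\ge1}\alpha_je_j,\ (se_j)_{j\ge1}\bigr),\\
\sigma_8((e_v)_{|v|\le D})&=\bigl((\textstyle\sum_j\alpha_je_{z_jv})_{|v|<D},\ (s\sum_vc_{lv}e_v)_l\bigr).
\end{align*}
Only $\sigma_8$ depends on $R$. For each such matrix $\sigma$, let $G_\sigma$ be the two-term complex of projective modules for which $\Hom_C(G_\sigma,M)$ is the map $\sigma_M$, placed in degrees $0$ and $1$.

\begin{defn}
The generator associated to the presentation is
\[
G_R=C\oplus G_{\sigma_1}\oplus\cdots\oplus G_{\sigma_8}\in D^b(C).
\]
\end{defn}

\subsection{Ghosts and extensions}

Let $f$ be a cocycle representing an extension $0\to M\to K\to L\to0$. Applying $f$ to the entries of $\sigma$ gives a map $f(\sigma)$, which induces the connecting homomorphism $\ker\sigma_L\to\coker\sigma_M$. We call $f$ \emph{admissible} if
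\begin{equation}\label{eq:adm}
f(\sigma)(\ker\sigma_L)\subseteq\im\sigma_M\qquad\text{for }\sigma=\sigma_1,\ldots,\sigma_8 .
\end{equation}
This says precisely that $L\to M[1]$ is a $G_R$-ghost. In particular, it depends only on the class of $f$.

\begin{lem}\label{lem:reduce}
We have $1\le t(G_R)\le2$. Moreover, $t(G_R)=2$ if and only if there are admissible classes in $\Ext^1(L,M)$ and $\Ext^1(M,N)$ with non-zero product, for some modules $L,M,N$. If $X$ has level two, one may take $L=H^*X$.
\end{lem}

\begin{proof}
The generator contains $C$, so $t(G_R)\le t(C)\le2$. The quiver has parallel arrows, so $C$ has infinitely many indecomposable modules, and $t(G_R)\ne0$ by the Krull--Schmidt theorem. A non-zero product of admissible classes gives $t(G_R)=2$ by Lemma \ref{lem:ghost}.

Conversely, let $X$ have level two. By the same lemma there are $G_R$-ghosts $a:X\to Y$ and $b:Y\to Z$ with $ba\ne0$. Both vanish on cohomology. Writing $K$ for the cone of $a$, we obtain an extension
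\[
0\to H^*Y\to H^*K\to H^*(X[1])\to0,
\]
whose class we denote by $[a]$. Define $[b]$ in the same way.

The spectral sequence of the bar filtration, $\Ext^*_C(H^*X,H^*Z)\Rightarrow\Hom^*(X,Z)$, is compatible with composition, and $a$ and $b$ have leading terms $[a]$ and $[b]$. If $[b][a]$ were zero, then $ba$ would lie in the third step of the filtration. That step vanishes because $C$ has global dimension two. Hence $[b][a]\ne0$.

It remains to check admissibility. For every complex $W$ there is a natural surjection $\Hom^*(G_\sigma,W)\to\ker\sigma_{H^*W}$. As $a$ is a ghost, $\Hom^*(G_\sigma,K)$ surjects onto $\Hom^*(G_\sigma,X[1])$. It follows that $\ker\sigma_{H^*K}$ surjects onto $\ker\sigma_{H^*(X[1])}$, so the connecting homomorphism of $[a]$ vanishes. The same applies to $[b]$. Forgetting the gradings gives the required modules.
\end{proof}

Every linear functional on $\Hom(L_0,N_2)$ has the form $\tr(g\circ-)$ for a linear map $g:N_2\to L_0$. By \eqref{eq:ext}, it descends to $\Ext^2(L,N)$ exactly when it kills
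\[
h(\omega)=h(r)s+rh(s)+\sum_j\bigl(h(\beta_j)y\alpha_j+\beta_jh(y)\alpha_j+\beta_jyh(\alpha_j)\bigr)
\]
for every $h$. Varying the components of $h$ one at a time, we find that this is equivalent to
\begin{equation}\label{eq:g}
sg=0,\qquad gr=0,\qquad y\alpha_jg=0,\qquad g\beta_jy=0,\qquad \sum_j\alpha_jg\beta_j=0 .
\end{equation}
Here the arrows to the left of $g$ act on $L$, and those to the right act on $N$.

\subsection{Traces and representations}

Theorem \ref{thm:C} follows from Lemma \ref{lem:reduce} and the next two propositions.

\begin{prop}\label{prop:yes}
If a finite dimensional $R$-module $V$ has an endomorphism $u$ with $\tr u\ne0$, then there are admissible classes with non-zero product.
\end{prop}

\begin{proof}
Define three modules as follows, all unlisted spaces and arrows being zero.
\begin{itemize}
\item $L_0=V$ and $L_p=V^4/\{(z_je)_j:e\in V\}$, with $\alpha_j$ induced by the inclusion of the $j$-th summand.
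\item $M_q=M_1=V$, with $\gamma_j=z_j$.
\item $N_q=N_2=V$, with $\beta_j=z_j$.
\end{itemize}
In $L$ we have $\sum_j\alpha_je_j=0$ if and only if $e_j=z_je_0$ for all $j$. Let $f(s)=1_V:L_0\to M_1$ and $f'(r)=1_V:M_1\to N_2$, with all other components zero. These are cocycles, since $M_2=0$ and $M_0=0$.

The map $f(\sigma_i)$ vanishes unless $\sigma_i$ contains $s$, which leaves four cases. The kernel of $\sigma_4$ on $L$ consists of the vectors $((z_je)_j,0)$, and $f(\sigma_4)$ sends such a vector to $(0,(z_je)_j)=\sigma_4(0,e)$. The target of $f(\sigma_5)$ is zero. The map $\sigma_7$ is injective on $L$. A vector in the kernel of $\sigma_8$ on $L$ has $e_v=ve$ for some $e\in V$, and its image under $f(\sigma_8)$ has entries $\rho_le=0$. So $f$ is admissible.

Similarly, $f'(\sigma_i)$ vanishes unless $\sigma_i$ contains $r$. We have $f'(\sigma_5)(0,w,w')=(z_jw)_j=\sigma_5(0,0,w)$, and $\sigma_6$ is surjective on $N$. So $f'$ is admissible.

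Finally, $g=u$ satisfies \eqref{eq:g}. The first four equations are trivial, and the last holds because $u$ commutes with the $z_j$. Since $\tr(g\circ(f'\cup f))=\tr u\ne0$, the product is non-zero.
\end{proof}

\begin{prop}\label{prop:no}
Suppose that admissible classes in $\Ext^1(L,M)$ and $\Ext^1(M,N)$ have non-zero product. Then some subspace $E\subseteq L_0$ carries an $R$-module structure which has an endomorphism of non-zero trace.
\end{prop}

\begin{proof}
\emph{Step 1: choice of cocycles.} Let $f$ and $f'$ represent the two classes. By \eqref{eq:adm} for $\sigma_1$, the map $f(y)$ sends $\ker y$ into $\im y$. It therefore has the form $yh_p-h_qy$. Subtracting a coboundary, and doing the same for $f'$, we may assume that
\[
f(y)=0,\qquad f'(y)=0 .
\]
By the condition for $\sigma_2$, there is $h_0:L_0\to M_0$ with $f(\sigma_2)=\sigma_2h_0$ on $\ker\sigma_2$. After subtracting the coboundary of $h_0$, the map $f(\sigma_2)=(yf(\alpha_j))_j$ vanishes on $\ker\sigma_2$. Dually, by the condition for $\sigma_3$, there is $h_2:M_2\to N_2$ with $f'(\sigma_3)\equiv h_2\sigma_3$ modulo $\im\sigma_3$. After adding the coboundary of $h_2$, each $f'(\beta_j)y$ takes values in $\im\sigma_3$. Neither change affects $f(y)$ or $f'(y)$.

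\emph{Step 2: the operator.} Choose $g$ satisfying \eqref{eq:g} with $\tr(g\circ(f'\cup f))\ne0$. Since $\sigma_2g=0$ and $g\sigma_3=0$, Step 1 gives
\begin{equation}\label{eq:norm}
yf(\alpha_j)g=0,\qquad gf'(\beta_j)y=0 .
\end{equation}
Put $\phi=f(s)$, $\psi=f'(r)$ and $u=g\psi\phi\in\End(L_0)$. By \eqref{eq:cup} and \eqref{eq:norm} we have $g\circ(f'\cup f)=u$, so $\tr u\ne0$. The cocycle equations read
\begin{align*}
f(r)s+r\phi+\textstyle\sum_j\bigl(f(\beta_j)y\alpha_j+\beta_jyf(\alpha_j)\bigr)&=0,\\
\psi s+rf'(s)+\textstyle\sum_j\bigl(f'(\beta_j)y\alpha_j+\beta_jyf'(\alpha_j)\bigr)&=0 .
\end{align*}
Compose the first with $g$ on the right and the second with $g$ on the left. By \eqref{eq:g} and \eqref{eq:norm}, what remains is
\begin{equation}\label{eq:two}
r\phi g=0,\qquad g\psi s=0 .
\end{equation}

\emph{Step 3: an invariant linear relation.} Let $I=\im g$, so that $sI=0$ and $r\phi I=0$, and put
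\[
U=\{(e_j)_j\in I^4:\textstyle\sum_j\alpha_je_j=0\}.
\]
By the last equation of \eqref{eq:g},
\begin{equation}\label{eq:inU}
(g\beta_jw)_j\in U\qquad\text{for all }w\in N_q .
\end{equation}
We claim that $uU\subseteq U$, where $u$ acts diagonally. Let $(e_j)_j\in U$. Then $((e_j)_j,0)$ lies in the kernel of $\sigma_4$ on $L$. Admissibility of $f$ gives $e'_j\in M_0$ and $w\in M_q$ with
\[
\phi e_j=se'_j+\gamma_jw\qquad\text{for all } j.
\]
As $r\phi e_j=0$, the vector $((e'_j)_j,w,0)$ lies in the kernel of $\sigma_5$ on $M$. The $j$-th entry of its image under $f'(\sigma_5)$ is $\psi\phi e_j$ modulo $\im r$. Admissibility of $f'$ therefore gives a single $w'\in N_q$ with $\psi\phi e_j\equiv\beta_jw'$ modulo $\im r$ for all $j$. Applying $g$ yields $ue_j=g\beta_jw'$, and the claim follows from \eqref{eq:inU}.

Next let $e\in I$. Then $(\phi e,0)$ lies in the kernel of $\sigma_6$ on $M$, so $\psi\phi e=rb+\beta_0w$ for some $b\in N_1$ and $w\in N_q$. Hence $ue=g\beta_0w$. Writing $\pi_0$ for the projection to the coordinate $j=0$, we conclude from \eqref{eq:inU} that
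\begin{equation}\label{eq:onto}
uI\subseteq\pi_0(U).
\end{equation}

\emph{Step 4: the module.} Let $E=u^mL_0$ for large $m$. By Fitting's lemma, $u$ is invertible on $E$ and $\tr(u|_E)=\tr u\ne0$. Also $E\subseteq I$. Since $g\psi s=0$, we have
\begin{equation}\label{eq:inj}
e\in E\ \text{ and }\ \phi e\in\im s\quad\Longrightarrow\quad ue=0\quad\Longrightarrow\quad e=0 .
\end{equation}
Put $U_E=U\cap E^4$. We show that $\pi_0:U_E\to E$ is bijective. By Step 3 we have $u^mU\subseteq U_E$, so \eqref{eq:onto} gives
\[
E=u^{m+1}I\subseteq\pi_0(u^mU)\subseteq\pi_0(U_E).
\]
If $(0,e_1,e_2,e_3)\in U_E$, then $(e_1,e_2,e_3)\in\ker\sigma_7$. Admissibility of $f$ gives $\phi e_j\in\im s$, and then $e_j=0$ by \eqref{eq:inj}.

It follows that $U_E=\{(e,z_1e,z_2e,z_3e):e\in E\}$ for unique linear operators $z_1,z_2,z_3$ on $E$. They commute with $u$, because $uU_E\subseteq U_E$. Finally, for $e\in E$ the vector $(ve)_{|v|\le D}$ lies in the kernel of $\sigma_8$ on $L$. Admissibility of $f$ gives $\phi(\rho_le)\in\im s$, so $\rho_le=0$ by \eqref{eq:inj}. Thus $E$ is an $R$-module, and $u|_E$ is an endomorphism of non-zero trace.
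\end{proof}

\subsection{Families and computability}

\begin{eg}\label{eg:roots}
For $\lambda\in\K^\times$, let $G_\lambda$ be the generator associated to the relations
\[
z_1z_2=\lambda z_2z_1,\qquad z_1z_2z_3=1 .
\]
The terms of the complex $G_\lambda$ are independent of $\lambda$, and its differential is affine linear in $\lambda$. On a module of finite dimension $m>0$, the operators $z_1$ and $z_2$ are invertible, and taking determinants gives $\lambda^m=1$. Conversely, if $\lambda$ has order $m$, then $m\ne0$ in $\K$ and the clock and shift matrices give a module of dimension $m$. Therefore
\[
t(G_\lambda)=\begin{cases}2&\text{if $\lambda$ is a root of unity,}\\ 1&\text{otherwise.}\end{cases}
\]
Over $\mathbb C$ this function is not constructible, and so is neither upper nor lower semicontinuous in the Zariski topology. The generator $G_2$ is defined over $\Z$. It has generation time one in characteristic zero and two in every odd characteristic.

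If $\lambda$ has order $m$, then Lemma \ref{lem:reduce} and Proposition \ref{prop:no} show that every object $X$ of level two satisfies $\dim\Hom^*(G_\lambda,X)\ge\dim H^*X\ge m$. Yet the dimension of $A=\Hom^*(G_\lambda,G_\lambda)$ is bounded independently of $\lambda$. So although Theorem \ref{thm:A} bounds the width of the twisted complexes to be tested, no function of $d$ and $\dim A$ bounds their rank.
\end{eg}

\begin{cor}\label{cor:undecidable}
Fix any field $\K$. There is no algorithm which takes a strong generator $G$ of $D^b(C)$, given as a complex of projective modules with integer coefficients, and decides whether $t(G)=1$. This remains so under the promise that $t(G)\in\{1,2\}$.
\end{cor}

\begin{proof}
By \cite[Theorem A]{BW}, no algorithm decides whether a finitely presented group $\Gamma$ has a non-trivial finite quotient. The abelianization is computable, and the answer is positive if it is non-trivial. So the problem remains undecidable for perfect groups. Given a perfect group $\Gamma$ with generators $x_i$, we construct a presentation in three steps.

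Let $R_1$ be obtained from $\K\Gamma$ by freely adjoining elements $\xi_i$ subject to $\sum_i\xi_i(x_i-1)=1$. A finite dimensional representation $V$ of $\Gamma$ extends to $R_1$ exactly when $V^\Gamma=0$. If such a $V\ne0$ exists, the image of $\Gamma$ is a non-trivial finitely generated linear group. It is residually finite by Malcev's theorem, so $\Gamma$ has a non-trivial finite quotient. Conversely, a non-trivial finite quotient is perfect, hence not nilpotent, and so does not act unipotently on its regular representation. It therefore has a non-trivial simple module. Thus $R_1$ has a non-zero finite dimensional module if and only if $\Gamma$ has a non-trivial finite quotient.

Let $R_2$ be obtained from $R_1\times\K$ by freely adjoining $a$ and $b$ subject to $aeb=1-e$, where $e=(1,0)$. If $W$ is a non-zero $R_2$-module, then $eW$ is a non-zero $R_1$-module. If $V$ is a non-zero finite dimensional $R_1$-module, then both $V\oplus0$ and $V\oplus\K$ extend to $R_2$, and one of them has dimension non-zero in $\K$.

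Finally, let $R$ be the algebra of $m\times m$ matrices over $R_2$, where $m$ is non-zero in $\K$ and at least the number of generators of $R_2$. It is generated by three elements: the cyclic permutation matrix, the matrix unit $e_{11}$, and a diagonal matrix listing the generators of $R_2$. The matrix units and the generators of $R_2$ are explicit polynomials in these three elements. So Tietze transformations effectively produce a finite presentation of $R$ on them, with integer coefficients.

By Morita equivalence, the $R$-modules are the spaces $W^m$ with $W$ an $R_2$-module. If $\Gamma$ has a non-trivial finite quotient, then $R$ has a finite dimensional module whose identity map has non-zero trace. Otherwise $R$ has no non-zero finite dimensional module. By Theorem \ref{thm:C}, $t(G_R)=2$ in the first case and $t(G_R)=1$ in the second.
\end{proof}

\end{document}
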